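\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\II}{\mathbf{II}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\title[Weak continuity of curvature equations]{Weak continuity of curvature equations without Hodge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a one-page, self-contained proof of the theorem of Chen and Giron that a weak $L^4$ limit of weak Yang--Mills connections with locally bounded energy is Yang--Mills. One integration by parts shows that each quadratic term is uniformly Lipschitz under translation of one of its factors, and this is enough to pass to the limit. We also derive the weak continuity of the Gau\ss--Codazzi--Ricci equations along isometric immersions from the product rule and Rellich's theorem, for $p\ge2$ and in every codimension. Darboux coframes for the limit are constructed directly, with a restriction in codimension two.
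\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The curvature of a connection is quadratic in the connection form, so curvature equations are not obviously preserved by weak convergence. In suitable ranges of exponents, a change of gauge restores compactness \cite{uhlenbeck}. Chen and Giron \cite{CG} showed that the Yang--Mills and Gau\ss--Codazzi--Ricci equations pass to weak limits without any change of gauge, by means of the compensated compactness theory of Murat \cite{murat} and Tartar \cite{tartar}.

Their proofs use the $L^p$ Hodge decomposition for elliptic complexes, a div-curl lemma for Lie-algebra-valued forms modelled on \cite{RRT}, and compactness and interpolation in negative Sobolev spaces. The purpose of this paper is to give proofs that need no elliptic theory, Fourier analysis, or negative Sobolev spaces.

\subsection{Weak continuity of the Yang--Mills equations}
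The first main theorem of \cite{CG} is Theorem \ref{thm-ym} below, which we prove with its hypotheses unchanged: {\it a weak $L^4_\loc$ limit of weak Yang--Mills connections with curvatures bounded in $L^2_\loc$ is a weak Yang--Mills connection.}

The problem is to pass to the limit in integrals $\int a_\eps\cdot b_\eps$ of weakly convergent vector fields. We regard such an integral as the value at $h=0$ of the correlation
\[
c_\eps(h)=\int a_\eps(x+h)\cdot b_\eps(x)\,\dd x .
\]
The averages of $c_\eps$ over balls converge for any weakly convergent sequences. In the Yang--Mills problem, H\"older's inequality also gives a uniform bound on $\nabla c_\eps$. Hence the values at the origin converge.

The resulting Lemma \ref{lem-dc} is a known case of the div-curl lemma; the simplification is in its proof. The usual proofs rest on the Fourier transform \cite{murat,tartar}, on Hardy space estimates \cite{CLMS}, or on inverting the Laplacian \cite{RRT,polisevski}. The last method is also used in the more recent accounts \cite{BLS,caponi}. The ingredients of our argument are classical. The formula for $\nabla c_\eps$ is Cartan's homotopy formula for translations, which also underlies the smoothing of forms and cochains in \cite{whitney}. Correlations of weakly convergent sequences occur in Tartar's work \cite{tartar-book}, and averaging one factor of a product is the idea of \cite[Lemma 5.1]{lions}.

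\subsection{Weak continuity of the Gau\ss--Codazzi--Ricci equations}\label{sec-intro-gcr}
The second main theorem of \cite{CG} follows earlier work in \cite{CSW,CL}. Our version is Theorem \ref{thm-gcr}: {\it isometric immersions whose second fundamental forms are bounded in $L^p_\loc$, and which do not escape to infinity, subconverge to an isometric immersion satisfying the Gau\ss--Codazzi--Ricci equations.} We allow $p=2$ in every codimension, whereas \cite{CG} requires $p>2$ outside codimension one.

Here there is no need to pass to the limit in the equations, because every $W^{2,2}_\loc$ isometric immersion satisfies them. For the Gau\ss{} equation of a surface this is well known; see \cite[Lemma 2.2]{HV} and the introduction of \cite{NN}. The related fact that $W^{1,2}$ coframes satisfy Cartan's equations is noted in \cite{CG} itself.

Our statement differs from \cite[Theorem 2.2]{CG} in three further respects. The first two are necessary corrections, as shown in \S\ref{sec-ex-imm}: escape to infinity must be excluded, and the limit need not be bi-Lipschitz, even locally.

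The third concerns the existence of local Darboux coframes for the limit. In \cite[Lemma 4.1 and \S4.2, Step 1]{CG}, this rests on a uniform $W^{1,p}$ bound for normal frames along the sequence, which is asserted but not proved. Given such a bound, we obtain the coframes in all cases. Without it, we construct them whenever the codimension is not two or $p$ exceeds the dimension. In the remaining case we prove the equations in their invariant form, but we do not prove that a Darboux coframe exists.

\medskip
The theorems are stated in \S\ref{sec-setting}. They are proved in \S\ref{sec-ym} and \S\ref{sec-gcr}, which are independent of each other. The examples in \S\ref{sec-ex} concern the hypotheses and are not used in the proofs.

\section{Setting and Main Theorems}\label{sec-setting}

Throughout, $(M,g)$ is a Riemannian manifold of dimension $n$, metrics are of class $C^2$, and $\eps\to0$ along a sequence. Repeated indices are summed.

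\subsection{Weak Yang--Mills connections}
Let $P$ be a principal $G$-bundle over $M$. As in \cite{CG}, $G$ is a matrix group whose Lie algebra $\mathfrak g$ carries an invariant scalar product. In a chart over which $P$ is trivial, a connection is written $\nabla_A=\dd+A_i\,\dd x^i$. The components of its curvature $\Omega_A$, and the associated densities, are
\begin{equation}\label{eq-curv}
F_{ij}=\partial_iA_j-\partial_jA_i+[A_i,A_j],\qquad
H^{ij}=\sqrt{\det g}\;g^{ik}g^{jl}F_{kl}.
\end{equation}

An $L^4_\loc$ connection with $\Omega_A\in L^2_\loc$ is a \emph{weak Yang--Mills connection} if $\int_M\langle\Omega_A,\DD_A\phi\rangle=0$ for all smooth, compactly supported $\mathbf{Ad}(P)$-valued one-forms $\phi$. By a partition of unity, this condition is local. In a chart it reads $\int\langle H^{ij},\partial_i\phi_j+[A_i,\phi_j]\rangle\,\dd x=0$, that is,
\begin{equation}\label{eq-ym}
\partial_iH^{ij}+[A_i,H^{ij}]=0\quad\text{in }\mathcal D',\qquad j=1,\dots,n.
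\end{equation}

\begin{thm}[{\cite[Theorem 2.1]{CG}}]\label{thm-ym}
Fix a smooth connection $\widetilde\nabla$ on $P$, and let $\widetilde\nabla+A_\eps$ be weak Yang--Mills connections. Suppose that $A_\eps\rightharpoonup A$ in $L^4_\loc$ and that $\Omega_{A_\eps}$ is bounded in $L^2_\loc$. Then $\Omega_{A_\eps}\rightharpoonup\Omega_A$ in $L^2_\loc$, and $\widetilde\nabla+A$ is a weak Yang--Mills connection.
\end{thm}

\subsection{Weak isometric immersions}\label{sec-notation}
Let $(\widetilde M,\tilde g)$ have dimension $N>n$, and let $p\ge2$. By a \emph{$W^{2,p}_\loc$ isometric immersion} we mean a locally Lipschitz map $u:M\to\widetilde M$, of class $W^{2,p}_\loc$ in charts, with $u^*\tilde g=g$ almost everywhere. This class contains the weak isometric immersions of \cite{CG}.

Let $\theta$ be a $C^2$ orthonormal coframe on an open subset of $M$, written as a column, with dual frame $e_1,\dots,e_n$. Its Levi-Civita form $\omega$ is determined at each point by
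\begin{equation}\label{eq-lc}
\dd\theta+\omega\wedge\theta=0,\qquad \omega^t=-\omega,
\end{equation}
and its curvature form is $\Omega=\dd\omega+\omega\wedge\omega$.

We work on a coordinate ball $B$, compactly contained in the domain of $\theta$, such that $u(\overline B)$ lies in a chart of $\widetilde M$. In that chart we fix a $C^2$ orthonormal coframe $\tilde\theta$, with Levi-Civita form $\tilde\omega$. Vector fields along $u$ then become $\R^N$-valued functions, with covariant derivative $\DD=\dd+\Gamma$, where $\Gamma=u^*\tilde\omega$. We put $\widetilde\Omega=u^*(\dd\tilde\omega+\tilde\omega\wedge\tilde\omega)$.

Let $E$ be the $N\times n$ matrix with columns $\dd u(e_i)$, so that $u^*\tilde\theta=E\theta$. The isometry condition is $E^tE=I$. The coefficients of $E$ and $\Gamma$ belong to the algebra
\[
\mathcal X=W^{1,2}(B)\cap L^\infty(B).
\]
A \emph{normal field} is a vector $\xi\in\mathcal X^N$ with $E^t\xi=0$. The columns of $Q=I-EE^t$ are normal fields, and they span the normal space almost everywhere. The second fundamental form and the normal connection are given by
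\[
S=Q\,\DD E,\qquad \nabla^\perp\xi=Q\,\DD\xi .
\]
Thus the columns of $S$ are the one-forms $\II(\cdot,e_i)$.

\subsection{The Gau\ss--Codazzi--Ricci equations and Darboux coframes}
In invariant form, the Gau\ss--Codazzi--Ricci equations state that, for all normal fields $\xi$ and $\eta$,
\begin{equation}\label{eq-gcr}
\begin{aligned}
\Omega&=S^t\wedge S+E^t\widetilde\Omega E,\\
\dd(\xi^tS)-(\nabla^\perp\xi)^t\wedge S+\xi^tS\wedge\omega&=\xi^t\widetilde\Omega E,\\
\dd(\xi^t\nabla^\perp\eta)-(\nabla^\perp\xi)^t\wedge\nabla^\perp\eta&=\xi^t\big(S\wedge S^t+\widetilde\Omega\big)\eta .
\end{aligned}
\end{equation}
All the products are integrable, so the equations make sense in $\mathcal D'$.

A \emph{normal frame} is an $N\times(N-n)$ matrix $\nu$ such that $(E,\nu)\in W^{1,2}(B;\mathbf O(N))$. The coframe dual to $(E,\nu)$ is a \emph{Darboux coframe} adapted to $u$ and extending $\theta$. Put $\omega^{\II}=\nu^tS$ and $\omega^\perp=\nu^t\DD\nu$. Then $S=\nu\omega^{\II}$, $\nabla^\perp\nu=\nu\omega^\perp$, and $\omega^\perp$ is skew-symmetric. Letting $\xi$ and $\eta$ run over the columns of $\nu$ turns \eqref{eq-gcr} into the moving-frame form of the equations, which is the one considered in \cite{CG}:
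\begin{equation}\label{eq-frame}
\begin{aligned}
\Omega&=(\omega^{\II})^t\wedge\omega^{\II}+E^t\widetilde\Omega E,\\
\dd\omega^{\II}+\omega^\perp\wedge\omega^{\II}+\omega^{\II}\wedge\omega&=\nu^t\widetilde\Omega E,\\
\dd\omega^\perp+\omega^\perp\wedge\omega^\perp&=\omega^{\II}\wedge(\omega^{\II})^t+\nu^t\widetilde\Omega\nu .
\end{aligned}
\end{equation}

\begin{thm}[{cf. \cite[Theorems 2.2 and 5.1]{CG}}]\label{thm-gcr}
Let $2\le p<\infty$, and let $u_\eps:M\to\widetilde M$ be $W^{2,p}_\loc$ isometric immersions. Suppose that, for each compact $K\subset M$, the second fundamental forms $\II_\eps$ are bounded in $L^p(K)$ and the sets $u_\eps(K)$ lie in a common compact set. Then the following hold along a subsequence.
\begin{enumerate}
\item[(i)] $u_\eps$ converges weakly in $W^{2,p}_\loc$ to a $W^{2,p}_\loc$ isometric immersion $u$, which satisfies \eqref{eq-gcr} in $\mathcal D'$.
\item[(ii)] $S_\eps\rightharpoonup S$ in $L^p_\loc$, and the extrinsic curvatures $S_\eps^t\wedge S_\eps$ and $S_\eps\wedge S_\eps^t$ converge in $\mathcal D'$ to those of $u$.
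\item[(iii)] Every orthonormal coframe extends locally to a Darboux coframe adapted to $u$ and satisfying \eqref{eq-frame} in $\mathcal D'$. If $N=n+2$ and $p\le n$, we assume for this assertion that the $u_\eps$ locally have normal frames bounded in $W^{1,2}$.
\end{enumerate}
\end{thm}

For $p=\infty$, the same proof gives the result with weak-$*$ convergence.

\section{Weak Continuity of the Yang--Mills Equations: Proof of Theorem \ref{thm-ym}}\label{sec-ym}

\subsection{A div-curl lemma by translation}
For vector fields on an open set $U\subset\R^n$, we write $\curl a=(\partial_ka_i-\partial_ia_k)_{k,i}$ and $\dive b=\partial_ib^i$.

\begin{lem}\label{lem-dc}
Let $a_\eps\rightharpoonup a$ in $L^4_\loc(U;\R^n)$ and $b_\eps\rightharpoonup b$ in $L^2_\loc(U;\R^n)$. Suppose that $\curl a_\eps$ is bounded in $L^2_\loc$ and that $\dive b_\eps$ is bounded in $L^{4/3}_\loc$. Then $a_\eps\cdot b_\eps\to a\cdot b$ in $\mathcal D'(U)$.
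\end{lem}

\begin{proof}
Let $\phi,\chi\in C_c^\infty(U)$, with $\chi=1$ on the support of $\phi$. The fields $\chi a_\eps$ and $\phi b_\eps$ satisfy the hypotheses on $\R^n$, and their product is $\phi\,a_\eps\cdot b_\eps$. We may therefore assume that all fields are supported in a fixed compact subset of $\R^n$, and it suffices to prove that $c_\eps(0)\to c(0)$ for the continuous functions
\[
c_\eps(h)=\int a_\eps(x+h)\cdot b_\eps(x)\,\dd x,\qquad c(h)=\int a(x+h)\cdot b(x)\,\dd x .
\]

\smallskip\noindent
\textbf{1.} Write $\partial_ka_{\eps,i}=(\curl a_\eps)_{ki}+\partial_ia_{\eps,k}$ and integrate the last term by parts:
\[
\partial_kc_\eps(h)=\int(\curl a_\eps)_{ki}(x+h)\,b_\eps^i(x)\,\dd x-\int a_{\eps,k}(x+h)\,\dive b_\eps(x)\,\dd x .
\]
This holds in $\mathcal D'(\R^n)$ without any smoothness assumption, since $c_\eps$ is a sum of convolutions and a derivative of a convolution may be placed on either factor. By H\"older's inequality,
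\[
\|\partial_kc_\eps\|_{L^\infty}\le\|\curl a_\eps\|_{L^2}\|b_\eps\|_{L^2}+\|a_\eps\|_{L^4}\|\dive b_\eps\|_{L^{4/3}} .
\]
Hence the functions $c_\eps$ have a common Lipschitz constant $C$.

\smallskip\noindent
\textbf{2.} Fix $r>0$, and let $f^r(x)$ denote the average of a function $f$ over $B_r(x)$. By weak convergence, $a_\eps^r\to a^r$ pointwise. These functions are uniformly bounded and supported in a fixed compact set, so they converge strongly in $L^2$. Therefore
\[
c_\eps^r(0)=\int a_\eps^r\cdot b_\eps\longrightarrow\int a^r\cdot b=c^r(0).
\]
By Step 1, $|c_\eps(0)-c_\eps^r(0)|\le Cr$. Thus
\[
\limsup_{\eps\to0}|c_\eps(0)-c(0)|\le Cr+|c^r(0)-c(0)|,
\]
and the right-hand side tends to zero with $r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-ym}}
We work in a trivializing chart and absorb the connection form of $\widetilde\nabla$ into $A_\eps$ and $A$. The proof has three steps.

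\smallskip\noindent
\textbf{1.} By \eqref{eq-curv}, $\partial_iA_{\eps,j}-\partial_jA_{\eps,i}=F_{\eps,ij}-[A_{\eps,i},A_{\eps,j}]$ is bounded in $L^2_\loc$. Applying Lemma \ref{lem-dc} to components in a basis of $\mathfrak g$, we find that
\begin{equation}\label{eq-bracket}
[A_{\eps,i},V_\eps^i]\to[A_i,V^i]\quad\text{in }\mathcal D'
\end{equation}
for any $\mathfrak g$-valued vector fields $V_\eps\rightharpoonup V$ in $L^2_\loc$ with $\dive V_\eps$ bounded in $L^{4/3}_\loc$.

\smallskip\noindent
\textbf{2.} Fix $j,k$ and take $V_\eps^i=\delta^i_jA_{\eps,k}-\delta^i_kA_{\eps,j}$. Its divergence is $\partial_jA_{\eps,k}-\partial_kA_{\eps,j}$, which was bounded in Step 1. Then \eqref{eq-bracket} reads $2[A_{\eps,j},A_{\eps,k}]\to2[A_j,A_k]$, so $F_\eps\to F$ in $\mathcal D'$. By the energy bound, $F_\eps\rightharpoonup F$ in $L^2_\loc$, and hence $H_\eps\rightharpoonup H$ in $L^2_\loc$.

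\smallskip\noindent
\textbf{3.} Fix $j$ and take $V_\eps^i=H_\eps^{ij}$. By \eqref{eq-ym}, its divergence is $-[A_{\eps,i},H_\eps^{ij}]$, which is bounded in $L^{4/3}_\loc$ because $\frac14+\frac12=\frac34$. Then \eqref{eq-bracket} reads $[A_{\eps,i},H_\eps^{ij}]\to[A_i,H^{ij}]$. Both terms of \eqref{eq-ym} therefore pass to the limit. \qed

\section{Weak Continuity of the Gau\ss--Codazzi--Ricci Equations: Proof of Theorem \ref{thm-gcr}}\label{sec-gcr}

We first prove two lemmas, each about a single map, and then turn to sequences.

\subsection{The equations for a single immersion}

\begin{lem}\label{lem-gcr}
Every $W^{2,2}_\loc$ isometric immersion satisfies \eqref{eq-gcr}, as well as
\begin{equation}\label{eq-DE}
\DD E=E\omega+S .
\end{equation}
\end{lem}

\begin{proof}
\textbf{1.} By the chain and product rules, $\dd$ commutes with $u^*$ on $C^1$ one-forms. The structure equations of $\widetilde M$ therefore pull back to
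\[
\DD E\wedge\theta+E\,\dd\theta=0,\qquad \dd\Gamma+\Gamma\wedge\Gamma=\widetilde\Omega .
\]
Multiplying the first by $E^t$ gives $\dd\theta+(E^t\DD E)\wedge\theta=0$. Moreover, $E^t\DD E$ is skew-symmetric, since $E^tE=I$ and $\Gamma^t=-\Gamma$. Pointwise uniqueness in \eqref{eq-lc} yields $E^t\DD E=\omega$, which proves \eqref{eq-DE}. For a normal field $\xi$, differentiating $E^t\xi=0$ gives $E^t\DD\xi=-S^t\xi$, so that
\begin{equation}\label{eq-Dxi}
\DD\xi=-ES^t\xi+\nabla^\perp\xi .
\end{equation}

\smallskip\noindent
\textbf{2.} For scalar functions $f,h\in W^{1,2}(B)$, smooth approximation gives
\begin{equation}\label{eq-jac}
\dd(f\,\dd h)=\dd f\wedge\dd h\quad\text{in }\mathcal D' .
\end{equation}
Now let $f,h\in\mathcal X^N$. Apply \eqref{eq-jac} to $f^t\dd h$, and the product rule in $\mathcal X$ to $f^t\Gamma h$. Since $\Gamma^t=-\Gamma$ and $\dd\Gamma+\Gamma\wedge\Gamma=\widetilde\Omega$, the sum is
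\[
\dd(f^t\DD h)=(\DD f)^t\wedge\DD h+f^t\widetilde\Omega h .
\]
Take $(f,h)=(E,E)$, $(\xi,E)$, and $(\xi,\eta)$, column by column, and insert the orthogonal decompositions \eqref{eq-DE} and \eqref{eq-Dxi}. This gives the three equations in \eqref{eq-gcr}.
\end{proof}

\subsection{Construction of the Darboux coframes}
We complete an orthonormal system by reflections, chosen by the averaging device of Hardt and Lin \cite{HL}.

\begin{lem}\label{lem-frame}
Let $N-m\ge3$, and let $E\in W^{1,2}(B;\R^{N\times m})$ satisfy $E^tE=I$. Then $E$ forms the first $m$ columns of a map in $W^{1,2}(B;\mathbf O(N))$.
\end{lem}

\begin{proof}
We use induction on $m$ with $N-m$ fixed, the case $m=0$ being trivial. Let $e$ be the first column of $E$. Since $N-1\ge3$, the integral $\int_{\mathbf S^{N-1}}|y-a|^{-2}\,\dd a$ is finite, and it does not depend on $y\in\mathbf S^{N-1}$. By Fubini's theorem, some $a\in\mathbf S^{N-1}$ satisfies
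\[
\int_B\frac{1+|\nabla e|^2}{|e-a|^2}<\infty .
\]
Then $v=(e-a)/|e-a|$ is defined almost everywhere. It belongs to $\mathcal X^N$, since it is the bounded pointwise limit, as $\delta\downarrow0$, of the maps $(e-a)/\sqrt{|e-a|^2+\delta}$, whose gradients are dominated by $|\nabla e|/|e-a|\in L^2$.

The reflection $R=I-2vv^t$ has entries in $\mathcal X$ and satisfies $Re=a$. The other $m-1$ columns of $RE$ thus take values in the fixed space $a^\perp\cong\R^{N-1}$. By induction, they extend to a $W^{1,2}$ orthonormal frame of $a^\perp$. Adjoining $a$ as the first column and multiplying by $R=R^{-1}$ gives the required map.
\end{proof}

If $N-m=2$, the last step would require lifting a Sobolev map from $\mathbf S^2$ to $\mathbf O(3)$. Lifting problems of this kind have known obstructions \cite{BC}. This is the source of the restriction in Theorem \ref{thm-gcr}(iii).

\subsection{Proof of Theorem \ref{thm-gcr}}
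We prove the three assertions in order.

\smallskip\noindent
\textbf{1.} The maps $u_\eps$ are $1$-Lipschitz on each component of $M$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a locally Lipschitz map $u$. Near any point, we may then use the same ball $B$, chart, and coframe $\tilde\theta$ for $u$ and for all $u_\eps$ with $\eps$ small. By \eqref{eq-DE},
\begin{equation}\label{eq-dE}
S_\eps-\dd E_\eps=\Gamma_\eps E_\eps-E_\eps\omega .
\end{equation}
The right-hand side is uniformly bounded, so $E_\eps$ is bounded in $W^{1,p}(B)$. As $u_\eps^*\tilde\theta=E_\eps\theta$, the maps $u_\eps$ are bounded in $W^{2,p}(B)$, and so they converge weakly to $u$ in that space. By Rellich's theorem, $E_\eps\to E$ and $\Gamma_\eps\to\Gamma$ in $L^p(B)$. Hence $E^tE=I$, so $u$ is a $W^{2,p}_\loc$ isometric immersion. Lemma \ref{lem-gcr}, applied to $u$, gives (i).

\smallskip\noindent
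\textbf{2.} The factors on the right of \eqref{eq-dE} are uniformly bounded and converge in $L^p$. Thus $S_\eps-\dd E_\eps\to S-\dd E$ strongly in $L^p$, and $S_\eps\rightharpoonup S$. In the extrinsic curvatures, the only products without a strongly convergent factor have the form $\dd f_\eps\wedge\dd h_\eps$, where $f_\eps$ and $h_\eps$ are entries of $E_\eps$. By \eqref{eq-jac}, these equal $\dd(f_\eps\,\dd h_\eps)$, which converges in $\mathcal D'$ to $\dd(f\,\dd h)=\dd f\wedge\dd h$. This proves (ii).

\smallskip\noindent
\textbf{3.} Since \eqref{eq-gcr} implies \eqref{eq-frame} in any normal frame, it remains to find one such frame for $u$.
\begin{itemize}
\item If $N=n+1$, take the cross product of the columns of $E$.
\item If $N\ge n+3$, apply Lemma \ref{lem-frame}.
\item If $p>n$, then $Q$ is continuous. Apply $Q$ to a basis of the normal space at the given point, and orthonormalize on a smaller ball.
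\item In the remaining case, take a weak $W^{1,2}$ limit point of the given normal frames. It is a normal frame for $u$ by Rellich's theorem.
\end{itemize}
This proves (iii). \qed

\section{Remarks on the Hypotheses}\label{sec-ex}

\subsection{Approximate Yang--Mills connections}
The proof of Theorem \ref{thm-ym} is unchanged if \eqref{eq-ym} holds with an error that tends to zero in $\mathcal D'$ and is bounded in $L^{4/3}_\loc$. It is remarked in \cite{CG} that convergence of the error in $\mathcal D'$ is enough. The following example shows that some further control is needed.

On $\R^2$, take $X,Y,Z\in\mathfrak{so}(3)$ with $[X,Y]=Z\ne0$. Put $W(x_1)=-\frac14x_1^2Z$ and
\[
A_{\eps,1}=\cos(x_1/\eps)\,X,\qquad A_{\eps,2}=W+\eps\sin(x_1/\eps)\,\big(Y-[X,W]\big).
\]
Then $F_{\eps,12}=W'+\cos(x_1/\eps)\,Y+O(\eps)$ locally uniformly, so the connections and their curvatures are locally uniformly bounded. In $\mathcal D'$,
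\begin{align*}
\partial_1F_{\eps,12}+[A_{\eps,1},F_{\eps,12}]&\to W''+\tfrac12Z=0,\\
\partial_2F_{\eps,12}+[A_{\eps,2},F_{\eps,12}]&\to[W,W']=0 .
\end{align*}
However, the weak limit $W\,\dd x^2$ is not Yang--Mills, because $W''\neq0$.

In particular, the Bianchi identity, which is invoked in \cite[\S3.3]{CG}, cannot replace the Yang--Mills equation in Step 3 of our proof. It controls $\dd\Omega_{A_\eps}$, whereas the product $[A_\eps\wedge*\Omega_{A_\eps}]$ calls for control of $\dd{*\Omega_{A_\eps}}$.

\subsection{Limits of weak immersions}\label{sec-ex-imm}
Translating a fixed immersion to infinity in $\R^N$ shows that the hypothesis on $u_\eps(K)$ in Theorem \ref{thm-gcr} cannot be omitted.

To see that the bi-Lipschitz property can be lost, let $2<p<n$. For $x\in\R^n$ and $0<\eps<1$, put
\[
w(x)=\frac1{\sqrt2}\Big(\frac{x\otimes x}{|x|},\,|x|\Big),\quad w(0)=0,\qquad
u_\eps(x)=\big(\sqrt{1-\eps^2}\,w(x),\,\eps x\big).
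\]
The map $y\mapsto(y\otimes y,1)/\sqrt2$ immerses $\mathbf S^{n-1}$ isometrically in a unit sphere, and $w$ is the cone over it. Hence $w$ and $u_\eps$ are isometric. Each $u_\eps$ is bi-Lipschitz, thanks to its last component. Also $|\nabla^2u_\eps|\le C/|x|$, so $\II_\eps$ is bounded in $L^p_\loc$. The limit $(w,0)$ is an even map, and is therefore not injective on any neighborhood of the origin.

\end{document}
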